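\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\T}{\mathbb T}
\newcommand{\That}{\hat{\mathbb T}}
\newcommand{\D}{\mathbb P}
\newcommand{\PP}{\hat{\mathbb P}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Modhat}{\widehat{\mathrm{Mod}}}
\newcommand{\Modff}{\mathrm{Mod}^{\mathrm{ff}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}

\title{Completed power operations via automatic continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

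\begin{document}

\begin{abstract}
We give a short algebraic proof of the theorem of Barthel and Frankland that Rezk's monad of power operations for Morava $E$-theory preserves $L_0$-equivalences, and hence induces a monad on $L$-complete modules. The only topological input is that completed extended powers of finite free modules are finite free. The theorem then comes down to the fact that an ideal of finite index in a local ring contains a power of the maximal ideal.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $E$ be Morava $E$-theory of height $h$. The homotopy groups of a $K(h)$-local commutative $E$-algebra differ from an arbitrary $E_*$-algebra in two ways: they support power operations, and they are complete in a derived sense. Building on work of Ando, Hopkins, and Strickland, Rezk \cite{congruence} encoded the operations in a monad $\T=\bigoplus_{n\ge0}\T_n$ on $E_*$-modules. Completeness is expressed by the functor $L_0$ of Greenlees and May \cite{gm}, which reflects $\Mod_{E_*}$ onto the subcategory $\iota\colon\Modhat_{E_*}\to\Mod_{E_*}$ of $L$-complete modules.

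Rezk left open how the two interact \cite[\S1.6]{congruence}. This was settled by the main theorem of Barthel and Frankland \cite[3.19, 3.20]{bf}, of which we give a new proof.

\begin{thm*}
For every $E_*$-module $M$, the natural map $L_0\T M\to L_0\T L_0M$ is an isomorphism. Consequently, $\That=L_0\T\iota$ is a monad on $\Modhat_{E_*}$, compatibly with the free $K(h)$-local commutative $E$-algebra monad.
\end{thm*}

The only earlier proof for all heights that we know of is the original one; see also Frankland's account \cite{guide}. It first shows that $\T_n(\nu)$ is nilpotent modulo the maximal ideal $\fm$, for $\nu\in\fm$ and $n\ge1$. This step uses a mapping telescope, a spectral sequence for $K(h)$-localization, and Rezk's computation of the completed extended powers of flat module spectra, which rests on a topological form of Lazard's theorem. A calculation with the exponential structure of $\T$ then produces an integer $k$ such that $\T_n(M)/\fm$ depends only on $M/\fm^k$, for all $M$ at once. The proof ends with a Nakayama argument, which needs the flatness of completed free modules.

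Our proof uses none of these tools. It starts from the observation that, for a finite free module $F$, the module $\T_n(F\oplus F)/\fm^j$ has only finitely many automorphisms. The scalars $a$ for which the shear $(x,y)\mapsto(x,y+ax)$ acts trivially on it form an ideal of finite index, which must contain some $\fm^k$. It follows that the reduction of $\T_n(f)$ modulo $\fm^j$ depends only on the reduction of $f\colon F\to M$ modulo $\fm^k$. Since $\T_n$ is a left Kan extension from finite free modules, this continuity property gives the theorem.

The saving comes from the form of the continuity property. We let $k$ depend on $F$, so that the exponential structure is not needed to compare different ranks. We also work modulo every power of $\fm$, so that flatness is needed only for the source of $\T P\to\T L_0P$, with $P$ free, where it is evident.

Several ideas are borrowed. The view of the theorem as a continuity statement and the reduction to free modules are those of \cite{bf,guide}. Attaching an ideal to a normal subgroup by means of elementary matrices is a classical device in the theory of linear groups; see for instance \cite{klingenberg,bms}. Djament, Touz\'e, and Vespa \cite{dtv} use related ideas to study functors with finite-dimensional values on an additive category. At height $1$, extending $\theta$ to a completion by continuity is a familiar argument; compare \cite[2.17]{prisms}.

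\subsection*{Organization}

Sections \ref{prelim} and \ref{aaf} recall the definitions and state the theorem. Its proof is Section \ref{proof}, and the formal passage to the monad $\That$ is written out in Section \ref{monad}. As in \cite{bf}, the residue field is $\F_{p^h}$; Section \ref{infinite} is a supplement on other perfect fields, and nothing else depends on it. Appendix \ref{appendix} proves the three standard facts about completion that enter Section \ref{proof}.

\subsection*{Notation and conventions}

We fix a prime $p$ and a height $h\ge1$. Thus $E_*=E_0[u^{\pm1}]$ with $|u|=2$, where $E_0=W\F_{p^h}[[u_1,\ldots,u_{h-1}]]$ is a Noetherian local ring with maximal ideal $\fm=(u_0,\ldots,u_{h-1})$ and $u_0=p$. Localization at $K(h)$ is written $L_K$.

Modules over $E_*$ are graded, maps preserve degrees, elements are homogeneous, and limits are formed degreewise. We abbreviate $M/\fm^kM$ to $M/\fm^k$. For maps $f,g\colon M\to N$, the notation $f\equiv g \bmod\fm^k$ means that $f-g$ takes values in $\fm^kN$.

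\section{Preliminaries on completion}\label{prelim}

Write $M^\wedge=\lim_kM/\fm^k$, and let $L_0$ be the zeroth left derived functor of $(-)^\wedge$. Explicitly, $L_0M=\coker(P_1^\wedge\to P_0^\wedge)$ for a free presentation $P_1\to P_0\to M\to0$. This endofunctor of $\Mod_{E_*}$ is additive and right exact, and the completion map factors naturally as
\[
M\xrightarrow{\ \eta\ }L_0M\xrightarrow{\ \epsilon\ }M^\wedge .
\]
A module is \textbf{$L$-complete} if $\eta$ is an isomorphism. The functor $L_0$ takes $L$-complete values and is left adjoint to the inclusion $\iota$, with unit $\eta$ \cite[A.6]{hs}.

\begin{defn}
A map $\varphi\colon M\to N$ is an \textbf{$L_0$-equivalence} if $L_0\varphi$ is an isomorphism. It is an \textbf{adic equivalence} if it induces an isomorphism $M/\fm^k\to N/\fm^k$ for every $k$.
\end{defn}

The following facts are well known \cite[Appendix A]{hs}; direct proofs are in Appendix \ref{appendix}.

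\begin{prop}\label{facts}
Let $M$ be an $E_*$-module.
\begin{enumerate}
\item The map $M\to M^\wedge$ is an adic equivalence.
\item If $M=\fm M$, then $L_0M=0$.
\item If $M$ is flat, then $\epsilon\colon L_0M\to M^\wedge$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{lemma}\label{flatsource}
An adic equivalence $\varphi\colon M\to N$ with $M$ flat is an $L_0$-equivalence.
\end{lemma}

\begin{proof}
The cokernel $C$ of $\varphi$ satisfies $C=\fm C$. Hence $L_0C=0$, and $L_0\varphi$ is surjective by right exactness. It is injective because $\epsilon_N\circ L_0\varphi=\varphi^\wedge\circ\epsilon_M$ is an isomorphism.
\end{proof}

\section{The approximation functors}\label{aaf}

We recall Rezk's construction and then formulate the main theorem.

\subsection{Rezk's construction}

For an $E$-module spectrum $X$, let $\D_nX=(X^{\wedge_En})_{h\Sigma_n}$ and $\PP X=L_K\bigvee_{n\ge0}\D_nX$. The functor $\PP$ is a monad on the homotopy category of $E$-modules, and $\PP X\to\PP L_KX$ is an equivalence \cite[3.8]{congruence}.

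Let $\Modff_{E_*}$ be the category of \textbf{finite free} $E_*$-modules, that is, finite sums of shifts of $E_*$. We call $X$ finite free if $\pi_*X$ is. The functor $\pi_*$ identifies the homotopy category of such $X$ with $\Modff_{E_*}$. Rezk's construction is based on the following finiteness result.

\begin{prop}[{\cite[3.9]{congruence}}]\label{finite}
If $X$ is finite free, then so is $L_K\D_nX$ for every $n\ge0$.
\end{prop}

\begin{defn}[{\cite[\S4.2]{congruence}}]
The functor $\T_n\colon\Mod_{E_*}\to\Mod_{E_*}$ is the left Kan extension, along $\Modff_{E_*}\subset\Mod_{E_*}$, of the functor $\pi_*X\mapsto\pi_*L_K\D_nX$. We put $\T=\bigoplus_{n\ge0}\T_n$.
\end{defn}

Thus $\T_n$ preserves finite free modules, and for every module $M$ we have
\begin{equation}\label{kan}
\T_nM=\colim_{f\colon F\to M}\T_nF=\int^{F}\Hom(F,M)\cdot\T_nF .
\end{equation}
Here $F$ ranges over $\Modff_{E_*}$, and the structure maps of the colimit are the maps $\T_n(f)$. The set-valued functors $\Hom(F,-)$ preserve filtered colimits and reflexive coequalizers, so the coend formula shows that $\T_n$ and $\T$ do as well. This is all that Section \ref{proof} uses about $\T$.

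Rezk also shows \cite[\S4.3, 4.5]{congruence} that $\T$ is a monad, and that there is a natural map $\alpha_X\colon\T\pi_*X\to\pi_*\PP X$ satisfying
\begin{equation}\label{compatible}
\alpha_X\circ e=\pi_*(e^{\PP}),\qquad
\alpha_X\circ\mu=\pi_*(\mu^{\PP})\circ\alpha_{\PP X}\circ\T\alpha_X .
\end{equation}
Here $e,\mu$ are the unit and multiplication of $\T$, and $e^{\PP},\mu^{\PP}$ are those of $\PP$.

\subsection{The completed functor}

Following \cite{bf}, set
\[
\That=L_0\T\iota\colon\Modhat_{E_*}\to\Modhat_{E_*}.
\]
To compare $\That$ with $\PP$, recall that $\pi_*L_KX$ is $L$-complete for every $E$-module $X$. Indeed, it is the abutment of a strongly convergent spectral sequence whose $E^2$-page consists of finitely many $L$-complete modules \cite[2.3]{hovey}, and such modules are closed under kernels, cokernels, and extensions \cite[A.6]{hs}. For $K(h)$-local $X$, the map $\alpha_X$ therefore extends uniquely along $\eta$ to
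\[
\hat\alpha_X\colon\That\pi_*X\to\pi_*\PP X .
\]
We use this fact only to define $\hat\alpha$. The results to be proved are the following.

\begin{thm}\label{main}
For every $E_*$-module $M$, the map
\[
L_0\T\eta\colon L_0\T M\to L_0\T L_0M
\]
is an isomorphism. Equivalently, $\T$ preserves $L_0$-equivalences.
\end{thm}

The two formulations agree because $\eta$ is natural and is itself an $L_0$-equivalence.

\begin{cor}\label{maincor}
The monad structure of $\T$ induces one on $\That$. It is compatible with that of $\PP$, in the sense that \eqref{compatible} holds for $\That$ and $\hat\alpha$ whenever $X$ is $K(h)$-local.
\end{cor}

\section{Proof of the main theorem}\label{proof}

\subsection{Reduction to continuity}

Fix $n\ge0$ and $j\ge1$, and let $S$ be the functor
\[
S(M)=\T_n(M)/\fm^j .
\]
We deduce the theorem from the following statement, which is proved in \S\ref{keyproof}.

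\begin{prop}\label{key}
For each finite free module $F$ there is an integer $k=k(F)$ with the following property. If $M$ is any module and $f,g\colon F\to M$ satisfy $f\equiv g\bmod\fm^k$, then $S(f)=S(g)$.
\end{prop}

\begin{cor}\label{adic}
The functor $\T$ preserves adic equivalences.
\end{cor}

\begin{proof}
Let $\varphi\colon M\to N$ be an adic equivalence. Since $n$ and $j$ are arbitrary, it is enough to construct an inverse of $S(\varphi)$. By \eqref{kan}, $S(N)$ is the colimit of the modules $S(F)$ over all maps $f\colon F\to N$ with $F$ finite free, and likewise for $M$.

Call $\tilde f\colon F\to M$ an \emph{approximate lift} of $f$ if $\varphi\tilde f\equiv f\bmod\fm^{k(F)}$. As $F$ is free and $\varphi$ is an adic equivalence, approximate lifts exist, and can even be chosen so that the congruence holds modulo any given power of $\fm$. Any two agree modulo $\fm^{k(F)}$, so $S(\tilde f)$ depends only on $f$, by Proposition \ref{key}.

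Given a map $t\colon F'\to F$ of finite free modules, choose $\tilde f$ so that the congruence also holds modulo $\fm^{k(F')}$. Then $\tilde ft$ is an approximate lift of $ft$. The maps $S(\tilde f)$ are therefore compatible, and define a map
\[
\psi\colon S(N)\to S(M)\qquad\text{with}\qquad\psi\circ S(f)=S(\tilde f).
\]
For every $f\colon F\to N$ we have $S(\varphi)\,\psi\,S(f)=S(\varphi\tilde f)=S(f)$, again by Proposition \ref{key}. For every $g\colon F\to M$ we have $\psi\,S(\varphi)\,S(g)=S(g)$, since $g$ is an approximate lift of $\varphi g$. Hence $\psi$ is inverse to $S(\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P$ be a free module. Then $\eta\colon P\to L_0P=P^\wedge$ is an adic equivalence by Proposition \ref{facts}(1), and so is $\T\eta$ by Corollary \ref{adic}. Its source $\T P$ is flat, since each $\T_nP$ is a filtered colimit of finite free modules. By Lemma \ref{flatsource}, the theorem holds for $P$.

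A free presentation of an arbitrary module $M$ exhibits it as a reflexive coequalizer $P_1\oplus P_0\rightrightarrows P_0\to M$ of free modules. Both $\T$ and $L_0$ preserve reflexive coequalizers, so the theorem holds for $M$.
\end{proof}

\subsection{Proof of continuity}\label{keyproof}

\begin{proof}[Proof of Proposition \ref{key}]
The module $S(F\oplus F)$ is finitely generated over $E_*/\fm^j$, a graded ring which is finite in each degree. Its automorphism group is therefore finite. For $a\in E_0$, let $s_a$ be the automorphism $(x,y)\mapsto(x,y+ax)$ of $F\oplus F$. The kernel $I$ of the group homomorphism
\[
(E_0,+)\to\Aut S(F\oplus F),\qquad a\mapsto S(s_a)
\]
has finite index.

If $w\in E_0$ is a unit, then $s_{wa}=(1\oplus w)\,s_a\,(1\oplus w)^{-1}$, so $wI\subseteq I$. Every element of a local ring is a unit or a difference of two units, so $I$ is an ideal. The module $E_0/I$ has finite length, and hence $\fm^k\subseteq I$ for some $k$.

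Now let $a\in\fm^k$, and let $f,b\colon F\to M$ be any two maps. Then $f+ab$ is the composite
\[
F\xrightarrow{\ x\mapsto(x,0)\ }F\oplus F\xrightarrow{\ s_a\ }F\oplus F\xrightarrow{\ (f,b)\ }M .
\]
Since $S(s_a)$ is the identity, $S(f+ab)=S(f)$. Finally, if $f\equiv g\bmod\fm^k$, then $g-f$ is a finite sum of such maps $ab$, because $F$ is finite free. Adding them one at a time gives $S(g)=S(f)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rmk}
The argument does not depend on how $\T_n$ was defined on finite free modules. It shows that the left Kan extension of \emph{any} functor $\Modff_{E_*}\to\Modff_{E_*}$ to an endofunctor of $\Mod_{E_*}$ preserves $L_0$-equivalences.
\end{rmk}

\begin{rmk}
If one grants the deeper inputs of \cite{bf}, there is another way to treat free modules. For a free $E$-module $X$, both $\pi_*X$ and $\pi_*L_KX\cong L_0\pi_*X$ are flat. One can therefore apply Rezk's isomorphism $L_0\T_n\pi_*Y\cong\pi_*L_K\D_nY$ for flat $Y$ \cite[4.9]{congruence} to both ends of the $K(h)$-equivalence $X\to L_KX$. That route still depends on Lazard's theorem for module spectra, on the computation of $\pi_*L_K$ for flat modules, and on the flatness of completed free modules.
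\end{rmk}

\section{The completed monad}\label{monad}

It is a standard categorical fact that a monad which preserves the equivalences of a reflective localization descends to it; compare \cite[\S5.1]{bf}. We include the verification in order to obtain the compatibility with $\PP$.

\begin{proof}[Proof of Corollary \ref{maincor}]
For an $L$-complete module $M$, define natural maps $q_r\colon\T^rM\to\That^rM$ by $q_0=1$ and $q_{r+1}=\eta\circ\T q_r$. By Theorem \ref{main} and induction, they are $L_0$-equivalences. Every map from $\T^rM$ to an $L$-complete module therefore extends uniquely along $q_r$. Define natural maps $\hat e\colon M\to\That M$ and $\hat\mu\colon\That^2M\to\That M$ by
\[
\hat e=q_1\circ e,\qquad\hat\mu\circ q_2=q_1\circ\mu .
\]
Naturality of $\eta$, $e$, and $\mu$ gives
\begin{align*}
\That\hat e\circ q_1&=q_2\circ\T e, & \That\hat\mu\circ q_3&=q_2\circ\T\mu,\\
\hat e\That\circ q_1&=q_2\circ e\T, & \hat\mu\That\circ q_3&=q_2\circ\mu\T .
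\end{align*}
Compose these identities with $\hat\mu$ and use the monad axioms for $\T$. The unit and associativity axioms for $\That$ follow after precomposition with $q_1$ and $q_3$ respectively, and hence hold by uniqueness of extensions.

Let $X$ be $K(h)$-local. Since $\hat\alpha\circ q_1=\alpha$, equation \eqref{compatible} gives $\hat\alpha_X\circ\hat e=\pi_*(e^{\PP})$ and
\begin{align*}
\hat\alpha_X\circ\hat\mu\circ q_2=\alpha_X\circ\mu
&=\pi_*(\mu^{\PP})\circ\alpha_{\PP X}\circ\T\alpha_X\\
&=\pi_*(\mu^{\PP})\circ\hat\alpha_{\PP X}\circ\That\hat\alpha_X\circ q_2 .
\end{align*}
The target $\pi_*\PP X$ is $L$-complete, so we may cancel $q_2$.
\end{proof}

\section{The case of an infinite residue field}\label{infinite}

Rezk defines $\T$ for the Lubin--Tate theory of a height $h$ formal group over any perfect field of characteristic $p$. We used finiteness of the residue field only in \S\ref{keyproof}. To extend Theorem \ref{main} and Corollary \ref{maincor} to this setting, it is therefore enough to prove the following. Here we adapt the telescope argument of \cite[4.5]{bf}.

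\begin{prop}
Proposition \ref{key} holds over every perfect residue field.
\end{prop}

\begin{proof}
Let $E/\fm=E/u_0\wedge_E\cdots\wedge_EE/u_{h-1}$. On $E$-modules, $L_K$ is completion at $\fm$: the $K(h)$-equivalences are the maps inverted by $E/\fm\wedge_E-$ (see \cite[\S3]{congruence} and \cite[2.2]{hovey}). The functor $H(X)=\pi_*(E/\fm\wedge_E\D_nX)$ inverts these maps and takes telescopes to colimits. For finite free $X$, Proposition \ref{finite} identifies $H(X)$ naturally with $\T_n(\pi_*X)/\fm$.

Write $F=\pi_*X$, and let $v$ be one of the $u_i$. The first summand of $F\oplus F$ gives a splitting $\T_n(F\oplus F)=\T_nF\oplus N$ with $N$ finitely generated. In this splitting $\T_n(1\oplus0)=1\oplus0$, and $\T_n(1\oplus v)=1\oplus\tau$ for some endomorphism $\tau$ of $N$.

The telescope of $1\vee v$ on $X\vee X$ is $X\vee v^{-1}X$, and its projection to $X$ is a $K(h)$-equivalence. Applying $H$ shows that the colimit of $N/\fm$ along $\tau$ vanishes. Hence $\tau^rN\subseteq\fm N$ for some $r$, which we take to be the same for all $v$. Then $\tau^{rj}N\subseteq\fm^jN$, that is, $S(1\oplus v^{rj})=S(1\oplus0)$.

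Composing with the diagonal $F\to F\oplus F$ and with $(f,b)\colon F\oplus F\to M$ gives $S(f+v^{rj}b)=S(f)$. As in \S\ref{keyproof}, any $k$ with $\fm^k\subseteq(u_0^{rj},\ldots,u_{h-1}^{rj})$ now has the required property.
\end{proof}

\appendix

\section{Adic completion}\label{appendix}

We give the usual proofs of the facts in Proposition \ref{facts}. Every element of $M^\wedge$ is the sum of a series $\sum_{i\ge0}x_i$ with $x_i\in\fm^iM$, and every such series converges.

\begin{lemma}\label{onto}
If $\varphi\colon M\to N$ is surjective modulo $\fm$, then $\varphi^\wedge$ is surjective.
\end{lemma}

\begin{proof}
We have $\fm^iN=\varphi(\fm^iM)+\fm^{i+1}N$ for all $i$. Given $y_i\in\fm^iN$, start with $z_0=0$ and solve $y_i+z_i=\varphi(x_i)+z_{i+1}$ successively, with $x_i\in\fm^iM$ and $z_{i+1}\in\fm^{i+1}N$. Then $\varphi^\wedge(\sum x_i)=\sum y_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{facts}]
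(1) The composite $M/\fm^k\to M^\wedge/\fm^k\to M/\fm^k$ is the identity, so it suffices to show that the kernel of $M^\wedge\to M/\fm^k$ lies in $\fm^kM^\wedge$. An element of this kernel has the form $x=\sum_{i\ge k}x_i$ with $x_i\in\fm^iM$. Let $a_1,\ldots,a_r$ generate $\fm^k$, and write $x_i=\sum_sa_sy_{s,i}$ with $y_{s,i}\in\fm^{i-k}M$. Then $x=\sum_sa_s\sum_iy_{s,i}$ lies in $\fm^kM^\wedge$.

(2) Choose a free presentation $P_1\to P_0\to M\to0$. If $M=\fm M$, then $P_1\to P_0$ is surjective modulo $\fm$, and Lemma \ref{onto} gives $L_0M=0$.

(3) Choose a free presentation again, and let $Z=\ker(P_0\to M)$. Since $M$ is flat, the sequences $0\to Z/\fm^k\to P_0/\fm^k\to M/\fm^k$ are exact, and hence so is their limit $0\to Z^\wedge\to P_0^\wedge\to M^\wedge$. By Lemma \ref{onto}, the maps $P_1^\wedge\to Z^\wedge$ and $P_0^\wedge\to M^\wedge$ are surjective. Thus $M^\wedge$ is the cokernel of $P_1^\wedge\to P_0^\wedge$.
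\end{proof}

\end{document}
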